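\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\f}{\varphi}
\newcommand{\hf}{\widehat{\varphi}}
\newcommand{\tet}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf A Laplace equation for the Zhang-Kawazumi invariant at arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At genus two the Zhang-Kawazumi (ZK) invariant $\f$ obeys $(\Delta-5)\f=0$. This equation fixes its integral over moduli space, and with it the two-loop coefficient of the $D^6\cR^4$ interaction. At genus three $\f$ is known not to be an eigenfunction. We show that both the equation and the integral nevertheless extend to every genus $h\ge2$. We prove that $\Delta\ln\Phi=\frac h2\f$, where $\ln\Phi$ is the average of $\ln|\tet|^2$ over real characteristics and $\Delta$ is the Laplacian of the full Siegel upper half space. The proof expresses $\f$ as the integral of a local density over the theta divisor. That integral is defined for all principally polarized Abelian varieties, and its mean over their moduli space is exactly $(h+1)/2$. In particular, the mean of the ZK invariant over the moduli space of genus-three Riemann surfaces is $2$.
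\end{abstract}

\tableofcontents

\section{Introduction}

The low energy expansion of closed superstring amplitudes produces modular invariants of Riemann surfaces and calls for their integrals over moduli space. Beyond genus one, few of these integrals are known. The basic example involves the invariant of Zhang \cite{Zhang} and Kawazumi \cite{Kaw08}. For a compact Riemann surface $\Sigma$ of genus $h\ge2$ it is given by
\begin{equation}\label{defphi}
\f(\Sigma)=\sum_{j,k=1}^h\int_{\Sigma^2}G(x,y)\,\eta_{jk}(x)\,\eta_{kj}(y),
\qquad
\eta_{jk}=\frac i2\,\varpi_j\wedge\bar\varpi_k .
\end{equation}
Here the $\varpi_j$ are orthonormal holomorphic differentials, and $G\sim-\ln|x-y|^2$ is the Arakelov Green function.

D'Hoker and Green \cite{DG} showed that the two-loop coefficient of the $D^6\cR^4$ interaction is $\pi$ times the integral of $\f$ over the genus-two moduli space $\cM_2$. D'Hoker, Green, Pioline and Russo \cite{DGPR} then proved that
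\begin{equation}\label{old}
(\Delta-5)\,\f=0,\qquad\qquad \int_{\cM_2}d\mu_2\,\f=\frac{2\pi^3}{45},
\end{equation}
which confirmed a prediction of S-duality. The operator $\Delta$ and the measure $d\mu_h$ are those of the Siegel upper half space $\cS_h$, normalized as in appendix~\ref{appA}. The differential equation later led to a theta lift representation of $\f$ \cite{Pioline} and to further genus-two integrals \cite{Basu}.

There are two obstacles at higher genus. The first is an extra term in the second variation of $\f$, found in appendix C of \cite{DGPR}. Kawazumi \cite{Kaw22} identified it with a form built from the Johnson homomorphism. He proved that at genus three it makes $\Delta\f$ unbounded near the hyperelliptic locus, so that $\f$ is not an eigenfunction. The second obstacle is that for $h\ge4$ the period matrices lie in a proper subvariety of $\cS_h$, so that $\Delta$ does not act on $\f$ at all. Expressions for $\f$ by integrals of logarithms of theta functions were given by Wilms \cite{Wilms17} for all $h$, and by de Jong \cite{deJong19} for $h=3$. To our knowledge, the integral in (\ref{old}) has not been evaluated for any $h>2$.

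We shall avoid both obstacles by making $\f$ the source of the Laplace equation. The function on which $\Delta$ acts is defined for every $\Omega\in\cS_h$. It is the average over theta constants with real characteristics,
\begin{equation}\label{defPhi}
\begin{aligned}
\ln\Phi(\Omega)&=\int_{[0,1]^{2h}}d^ha\,d^hb\;\ln|F(a,b;\Omega)|^2,\\
F(a,b;\Omega)&=\sum_{m\in\ZZ^h}e^{i\pi(m+b)^t\Omega(m+b)+2\pi i(m+b)^ta},
\end{aligned}
\end{equation}
which appears for $h=2$ in \cite{DG,DGPR}. The source is also defined for every $\Omega$, by an integral over the theta divisor $\Theta$ of the torus $\CC^h/(\ZZ^h+\Omega\ZZ^h)$,
\begin{equation}\label{defhf}
\hf(\Omega)=\frac1{2\pi h}\int_\Theta d\sigma\;\frac{|\nabla^2\tet|^2}{|\nabla\tet|^2}\ \in[0,\infty].
\end{equation}
The covariant derivative $\nabla$, the norms and the volume form $d\sigma$ are those determined by the polarization; see section~\ref{sec:theta}. We call $\Omega$ \emph{indecomposable} if $\Theta$ is irreducible, or equivalently if the polarized torus is not a product. Period matrices of compact Riemann surfaces are indecomposable.

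\begin{theorem}
Let $h\ge2$.
\begin{enumerate}
\item[\rm(a)] If $\Omega$ is a period matrix of $\Sigma$, then $\hf(\Omega)=\f(\Sigma)$.
\item[\rm(b)] The function $\hf$ is locally integrable on $\cS_h$, and in the sense of distributions
\begin{equation}\label{main}
\Delta\ln\Phi=\frac h2\,\hf .
\end{equation}
On the open set of indecomposable $\Omega$, the function $\hf$ is finite and continuous, $\ln\Phi$ is of class $C^2$, and (\ref{main}) holds pointwise. Hence $\Delta\ln\Phi=\frac h2\,\f(\Sigma)$ at the period matrix of every compact Riemann surface of genus $h$.
\item[\rm(c)] If $\cF_h$ is the Siegel fundamental domain and $V_h$ is its volume, then
\begin{equation}\label{mean}
\int_{\cF_h}d\mu_h\,\hf=\frac{h+1}2\,V_h .
\end{equation}
\end{enumerate}
\end{theorem}

For $h=2$ the theorem gives back both statements in (\ref{old}). For $h=3$ almost every point of $\cF_3$ is a period matrix, and we obtain the integral of the ZK invariant itself,
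\begin{equation}\label{three}
\int_{\cF_3}d\mu_3\,\f=2V_3=\frac{2^7\,\pi^6}{3^6\,5^2\,7}.
\end{equation}
For $h\ge4$ the integral (\ref{mean}) runs over all Abelian varieties, and it does not determine an integral over $\cM_h$. We make no claim about string amplitudes beyond two loops.

The closest earlier results concern variations \emph{along} $\cM_h$. The forms $\p\pb\f$ and $\p\pb\ln\Phi$ on $\cM_h$ were computed in \cite{Kaw08,deJong16,DGPR,Wilms17}. For $h=3$, away from the hyperelliptic locus, equation (\ref{main}) could be assembled from those formulas and \cite{Kaw22}, although we have not seen it stated. For $h\ge4$ the Laplacian also involves the $\frac12(h-2)(h-3)$ directions normal to $\cM_h$, which no deformation of $\Sigma$ reaches. Part (a) treats all directions at once. We also note that \cite{Wilms17} extends $\f$ to indecomposable Abelian varieties by a different formula. We do not know whether that extension equals $\hf$ for $h\ge4$.

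\subsection{Outline}

Section~\ref{sec:zk} introduces the objects on $\Sigma$ and on $\Theta$, and puts the genus-two equation in the form that generalizes. Part (a) is proved in section~\ref{sec:divisor} by solving a $\pb$ equation on $\Sigma^{h-1}$. Part (b) is proved in section~\ref{sec:laplace}. In section~\ref{sec:int} we prove part (c), and derive a differential relation for the Faltings invariant and a lower bound on $\hf$. Conventions and quoted results are collected in appendix~\ref{appA}. The estimate which controls the singularities of $\Theta$ is in appendix~\ref{appB}.

\section{The Zhang-Kawazumi invariant and the theta function}
\label{sec:zk}

We write $\Omega=X+iY$. Capital indices refer to the canonical basis $\omega_I$ of Abelian differentials, and the indices $j,k,l,m$ refer to the orthonormal basis $\varpi=Y^{-1/2}\omega$. All of them run from $1$ to $h$, and are summed when repeated unless a range is shown.

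\subsection{The ZK invariant as a Dirichlet integral}

For $(1,0)$-forms on $\Sigma$ we set $(\alpha,\alpha')=\frac i2\int_\Sigma\alpha\wedge\bar\alpha'$, so that $(\varpi_j,\varpi_k)=\delta_{jk}$. With $\kappa=\eta_{jj}/h$, the Green function is fixed by
\begin{equation}
\frac i{2\pi}\,\p_x\pb_xG(x,y)=\kappa(x)-\delta_y(x),\qquad\int_\Sigma G(x,y)\,\kappa(y)=0 .
\end{equation}
Define smooth functions and $(1,0)$-forms on $\Sigma$ by
\begin{equation}
f_{jk}(x)=\frac1\pi\int_\Sigma G(x,y)\,\eta_{jk}(y),\qquad\alpha_{jk}=-\p f_{jk}.
\end{equation}
Then $\frac i2\p\pb f_{jk}=\delta_{jk}\kappa-\eta_{jk}$, which is the same as
\begin{equation}\label{dalpha}
\pb\alpha_{jk}=\bar\varpi_k\wedge\varpi_j-2i\,\delta_{jk}\,\kappa .
\end{equation}
We shall use three further properties,
\begin{equation}\label{alphaprops}
\alpha_{jj}=0,\qquad(\alpha_{jk},\varpi_l)=0,\qquad(\alpha_{jk},\alpha_{jk})=\frac\f\pi .
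\end{equation}
The first follows from the normalization of $G$, and the second from Stokes' theorem. For the third, an integration by parts gives $(\alpha_{jk},\alpha_{jk})=\int_\Sigma\bar f_{jk}(\eta_{jk}-\delta_{jk}\kappa)$. Since $\bar f_{jk}=f_{kj}$ and $f_{jj}=0$, this is (\ref{defphi}) divided by $\pi$.

\subsection{The theta divisor}
\label{sec:theta}

Now let $\Omega\in\cS_h$ be arbitrary, and let $A=\CC^h/(\ZZ^h+\Omega\ZZ^h)$. Write $z=a+\Omega b$ with $a,b$ real. The Riemann theta function $\tet(z,\Omega)=\sum_{m\in\ZZ^h}e^{i\pi m^t\Omega m+2\pi im^tz}$ is even in $z$, and
\begin{equation}\label{FK}
\ln|F|^2=\ln|\tet|^2-K,\qquad K=2\pi\,b^tYb .
\end{equation}
Its zero divisor $\Theta\subset A$ is reduced. We denote the smooth part by $\Theta^\circ$, and all integrals over $\Theta$ are taken over $\Theta^\circ$.

The covariant derivative for the metric $e^{-K}$ on $\cO(\Theta)$ is $\nabla_I=\p/\p z_I+2\pi ib_I$. In the coordinates $w=Y^{-1/2}z$ it becomes $\nabla_j=\p/\p w_j+2\pi i\im w_j$. Denoting ordinary derivatives of $\tet$ by subscripts, we have at points of $\Theta$
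\begin{equation}\label{hess}
\nabla_j\tet=\tet_j,\qquad
\nabla_j\nabla_k\tet=\tet_{jk}+2\pi i\,(\tet_j\im w_k+\tet_k\im w_j).
\end{equation}
The quantities in (\ref{defhf}) are
\begin{equation}
|\nabla\tet|^2=\sum_j|\nabla_j\tet|^2,\qquad
|\nabla^2\tet|^2=\sum_{j,k}|\nabla_j\nabla_k\tet|^2,\qquad
d\sigma=\frac{\nu^{h-1}}{(h-1)!},
\end{equation}
where $\nu=\frac i2\,dw_j\wedge d\bar w_j$. Under lattice translations $\nabla\tet$ and $\nabla^2\tet$ are multiplied by the same factor as $\tet$, so the integrand of (\ref{defhf}) is well defined on $\Theta^\circ$.

The polarization determines $\nu$, determines $\Theta$ up to translation, and determines the metric on $\cO(\Theta)$ up to a constant. Hence $\hf$ is invariant under $Sp(2h,\ZZ)$. So is the function
\begin{equation}\label{defH}
H=\tfrac12\ln\Phi+\tfrac14\ln\det Y,
\end{equation}
which is the invariant $H(A,\Theta)$ of \cite[section 2.1]{Wilms17}. The function $\ln|\tet(\cdot,\Omega)|^2$ depends continuously on $\Omega$ in $L^1_{\rm loc}(\CC^h)$, by fact (F3) of appendix~\ref{appA}. Therefore $\ln\Phi$ and $H$ are continuous on $\cS_h$.

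If $\Omega$ is decomposable, then $\hf=\infty$. Indeed, for $\tet=\tet^{(1)}\tet^{(2)}$ the integrand on $\{\tet^{(1)}=0\}$ is at least $2|\nabla\tet^{(2)}|^2/|\tet^{(2)}|^2$, which is not integrable.

\subsection{The genus-two equation revisited}
\label{sec:hint}

At genus two one has the relation \cite{DG}
\begin{equation}\label{g2}
\f=\text{const}-\tfrac14\ln|\Psi_{10}|^2+5\ln\Phi ,
\end{equation}
where $\Psi_{10}$ is the Igusa cusp form. Since $\Psi_{10}$ is holomorphic and has no zeros on $\cM_2$, it follows that $\Delta\f=5\,\Delta\ln\Phi$ there. The eigenvalue equation in (\ref{old}) is thus equivalent to $\Delta\ln\Phi=\f$, a version of which is noted in section 5.4 of \cite{DGPR}. This is the case $h=2$ of (\ref{main}). The eigenvalue $5$ comes from the coefficient in (\ref{g2}), which is a relation special to genus two.

\section{The ZK invariant as an integral over the theta divisor}
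\label{sec:divisor}

In this section we prove part (a). The integrand of (\ref{defhf}) is a sum of squared norms of forms of top holomorphic degree on $\Theta$. Such norms do not depend on a metric, so they may be computed on $\Sigma^{h-1}$. We set $n=h-1$ and $c_n=i^{n^2}/2^n$.

\subsection{Residue forms}

Let $\iota_j$ denote contraction with $\p/\p w_j$, and define
\begin{equation}
e_j=\iota_j(dw_1\wedge\cdots\wedge dw_h),\qquad e_{jl}=\iota_l\,e_j=-e_{lj}.
\end{equation}
The Poincar\'e residue $\rho$ of $dw_1\wedge\cdots\wedge dw_h/\tet$ is the holomorphic $n$-form on the lift of $\Theta^\circ$ to $\CC^h$ for which $\tet_j\,\rho=e_j$ for all $j$. Since $c_n\,e_j\wedge\bar e_j=d\sigma$, we have
\begin{equation}\label{leray}
c_n\,\rho\wedge\bar\rho=\frac{d\sigma}{|\nabla\tet|^2}.
\end{equation}
To any complex symmetric matrix $s$ we attach the $(n,0)$-form
\begin{equation}\label{defXi}
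\Xi_s=-\frac1{2\pi}\,s_{jk}\,(\nabla_j\nabla_k\tet)\,\rho
=-\frac1{2\pi}\,s_{jk}\,\tet_{jk}\,\rho-2i\,s_{jk}\,(\im w_k)\,e_j .
\end{equation}
The automorphy factors of $\nabla^2\tet$ and $\rho$ cancel, so $\Xi_s$ is defined on $\Theta^\circ$. By (\ref{leray}) its norm is
\begin{equation}\label{normXi}
\|\Xi_s\|^2\equiv c_n\int_\Theta\Xi_s\wedge\bar\Xi_s
=\frac1{4\pi^2}\int_\Theta d\sigma\,\frac{|s_{jk}\nabla_j\nabla_k\tet|^2}{|\nabla\tet|^2}.
\end{equation}
Summing over an orthonormal basis of symmetric matrices with the help of (\ref{complete}) gives
\begin{equation}\label{sumXi}
\sum_s\|\Xi_s\|^2=\frac h{2\pi}\,\hf .
\end{equation}

The form $\Xi_s$ has two useful properties. First, only the factor $\im w_k$ in (\ref{defXi}) fails to be holomorphic, so that
\begin{equation}\label{dXi}
\pb\,\Xi_s=s_{jk}\,d\bar w_k\wedge e_j .
\end{equation}
Second, the involution $w\to-w$ of $\Theta^\circ$ multiplies $e_j$ by $(-1)^n$. Because $\tet$ is even, it multiplies $\rho$ and $\Xi_s$ by $(-1)^{n+1}$. Whenever $\|\Xi_s\|$ is finite, it follows that
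\begin{equation}\label{parity}
\int_\Theta\Xi_s\wedge\bar e_j=0 .
\end{equation}

\subsection{Solving the $\pb$ equation on $\Sigma^{h-1}$}

Let $\Omega$ now be a period matrix of $\Sigma$. By Riemann's theorem, the Abel map shifted by the Riemann vector is a surjection $u:\Sigma^n\to\Theta$ of degree $n!$. It induces a birational morphism from the smooth variety ${\rm Sym}^n\Sigma$ to $\Theta$.

By fact (F1), $\Theta$ has rational singularities. The form $\rho$ is a local generator of the dualizing sheaf of $\Theta$, so $u^*\rho$ extends holomorphically over the preimage of the singular set. Therefore $u^*\Xi_s$ is a smooth form on all of $\Sigma^n$, invariant under permutations of the points $x_1,\dots,x_n$. In particular, $\|\Xi_s\|$ is finite.

For a form $\alpha$ on $\Sigma$ write $[\alpha]=\sum_{r=1}^n\alpha(x_r)$, so that $u^*dw_j=[\varpi_j]$. For $(1,0)$-forms, $[\alpha_1]\wedge\cdots\wedge[\alpha_n]$ is the determinant of the $\alpha_p(x_r)$. Expanding two such determinants gives the Gram formula
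\begin{equation}\label{gram}
\frac{c_n}{n!}\int_{\Sigma^n}[\alpha_1]\wedge\cdots\wedge[\alpha_n]\wedge
\overline{[\alpha'_1]\wedge\cdots\wedge[\alpha'_n]}
=\det_{1\le p,q\le n}(\alpha_p,\alpha'_q).
\end{equation}
We also need the expansion of a determinant along one row. For each fixed $r$,
\begin{equation}\label{row}
\varpi_l(x_r)\wedge u^*e_{jl}=u^*e_j .
\end{equation}
Indeed, the left side is $dx_r$ wedged with the contraction of $u^*e_j$ with $\p/\p x_r$, and $u^*e_j$ has top holomorphic degree.

We claim that
\begin{equation}\label{key}
u^*\Xi_s=\Xi'_s,\qquad\text{where}\qquad\Xi'_s=s_{jk}\,[\alpha_{lk}]\wedge u^*e_{jl}.
\end{equation}
To prove this, apply $\pb$ to $\Xi_s'$ and use (\ref{dalpha}). The term containing $\kappa$ is proportional to $s_{jl}\,e_{jl}$, which vanishes because $s$ is symmetric. By (\ref{row}) the other term is
\begin{equation}
\pb\,\Xi'_s=s_{jk}\sum_{r=1}^n\bar\varpi_k(x_r)\wedge\varpi_l(x_r)\wedge u^*e_{jl}
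=s_{jk}\,[\bar\varpi_k]\wedge u^*e_j .
\end{equation}
This is the pull-back of (\ref{dXi}). Hence $u^*\Xi_s-\Xi'_s$ is a permutation invariant holomorphic $n$-form on $\Sigma^n$. By the K\"unneth formula these forms make up $\Lambda^nH^0(\Sigma,K_\Sigma)$, which is spanned by the $u^*e_j$.

Now $u^*\Xi_s$ is orthogonal to every $u^*e_j$ by (\ref{parity}). So is $\Xi'_s$, because by (\ref{alphaprops}) each relevant determinant (\ref{gram}) has a vanishing row. The difference is therefore orthogonal to itself, and (\ref{key}) follows. At no point did we require $s$ to be tangent to $\cM_h$.

\subsection{Calculation of the trace}

Using the antisymmetry of $e_{jl}$, we rewrite (\ref{key}) as
\begin{equation}
u^*\Xi_s=\sum_{j<l}[\gamma_{jl}]\wedge u^*e_{jl},\qquad
\gamma_{jl}=s_{jk}\,\alpha_{lk}-s_{lk}\,\alpha_{jk}.
\end{equation}
Up to a sign, $u^*e_{jl}$ is the product of all the $[\varpi_m]$ with $m\ne j,l$. Each $\gamma_{jl}$ is orthogonal to all the $\varpi_m$. By (\ref{gram}), different pairs $j<l$ therefore contribute orthogonal terms, and
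\begin{equation}\label{tensor}
\|\Xi_s\|^2=\sum_{j<l}(\gamma_{jl},\gamma_{jl})
=s_{jk}\,\bar s_{jm}\,(\alpha_{lk},\alpha_{lm})-s_{jk}\,\bar s_{lm}\,(\alpha_{lk},\alpha_{jm}).
\end{equation}
Up to normalization, the right side is Kawazumi's tensor $\widehat{E_1}$ \cite{Kaw22}, which also underlies appendix C of \cite{DGPR}. Its trace is computed as in those papers. By (\ref{complete}) and (\ref{alphaprops}),
\begin{equation}
\sum_s\|\Xi_s\|^2=\frac{h+1}2\,(\alpha_{lk},\alpha_{lk})-\frac12\,(\alpha_{lk},\alpha_{lk})
-\frac12\,(\alpha_{kk},\alpha_{jj})=\frac h{2\pi}\,\f .
\end{equation}
Comparison with (\ref{sumXi}) gives $\hf=\f$, which is part (a).

\section{The Laplacian of $\ln\Phi$}
\label{sec:laplace}

We now prove part (b), for which no Riemann surface is needed. We apply the Poincar\'e-Lelong formula to a family of theta divisors, as is done over $\cM_h$ in \cite{Wilms17}. The heat equation then identifies the result with the norms (\ref{normXi}).

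\subsection{Preliminaries}

Fix a complex symmetric matrix $V$, and let $\Omega=\Omega_0+tV$ with $t$ in a disc $D$. The tori $A$ form a complex manifold $\mathcal X\to D$. The real coordinates $a,b$ identify $\mathcal X$ with $(\RR/\ZZ)^{2h}\times D$. Introduce the $(1,0)$-forms
\begin{equation}
\zeta=da+\Omega\,db=dz-Vb\,dt .
\end{equation}
From $K=2\pi(\im z)^tY^{-1}(\im z)$ we obtain $\p K=-i\pi\,(2\,b^tdz-b^td\Omega\,b)$. Its exterior derivative is $-2\pi i\,db_I\wedge\zeta_I$, and therefore
\begin{equation}\label{beta}
\beta\equiv\frac i{2\pi}\,\p\pb K=da_I\wedge db_I=\frac i2\,Y^{-1}_{IJ}\,\zeta_I\wedge\bar\zeta_J .
\end{equation}
Thus $\beta$ is closed, $\beta^{h+1}=0$, and $\beta^h/h!$ is the measure $d^ha\,d^hb$ on each torus.

\subsection{Calculation of the mixed derivative}

Let $Z\subset\mathcal X$ be the zero divisor of $\tet$. It is reduced, since its fibers are. By (\ref{FK}) and the Poincar\'e-Lelong formula, $\frac i{2\pi}\p\pb\ln|F|^2=\delta_Z-\beta$. We pair this equation with $\chi(t)\,\beta^h/h!$, where $\chi$ is a test function on $D$, and find
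\begin{equation}\label{PL}
\int_D\ln\Phi\;\frac i{2\pi}\,\p\pb\chi=\int_Z\chi\,\frac{\beta^h}{h!}.
\end{equation}
The points of $Z$ with $\nabla\tet=0$ form a nowhere dense analytic subset. They do not contribute to the right side, which is the integral of a smooth form.

At the other points we use the heat equation $4\pi i\,\p_t\tet=V_{IJ}\tet_{IJ}$. Together with $dz=\zeta+Vb\,dt$, it gives on $Z$
\begin{equation}\label{normal}
0=d\tet=\tet_I\,\zeta_I+\frac{dt}{4\pi i}\,V_{IJ}\big(\tet_{IJ}+4\pi i\,\tet_I\,b_J\big)
=\tet_I\,\zeta_I+\frac{dt}{4\pi i}\,V_{IJ}\nabla_I\nabla_J\tet .
\end{equation}
Choose an orthonormal frame in which $h-1$ directions are tangent to $\Theta$ and one is normal. By (\ref{beta}), $\beta^h/h!$ is the product of the $h$ area elements formed from the components of $\zeta$. Equation (\ref{normal}) expresses the normal component as a multiple of $dt$. Hence, on $Z$,
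\begin{equation}
\frac{\beta^h}{h!}=\frac{|V_{IJ}\nabla_I\nabla_J\tet|^2}{16\pi^2\,|\nabla\tet|^2}\;\frac i2\,dt\wedge d\bar t\wedge d\sigma .
\end{equation}
The density is non-negative, so we may integrate over the fibers first. Equation (\ref{PL}) then states that
\begin{equation}\label{levi}
\p_t\p_{\bar t}\ln\Phi=\frac1{16\pi}\int_\Theta d\sigma\,\frac{|V_{IJ}\nabla_I\nabla_J\tet|^2}{|\nabla\tet|^2}
\end{equation}
as distributions on $D$.

We next integrate (\ref{levi}) over all lines parallel to $V$, against non-negative test functions. This shows that the right side is locally integrable on $\cS_h$, and that (\ref{levi}) holds as an identity of distributions on $\cS_h$. In particular, $\ln\Phi$ is plurisubharmonic. Polarizing in $V$, we see that every mixed derivative $\p_{IJ}\pb_{KL}\ln\Phi$ is a locally integrable function, given by the corresponding integral over $\Theta$.

\subsection{Calculation of $\Delta\ln\Phi$}

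For $V=Y^{1/2}sY^{1/2}$ we have $V_{IJ}\nabla_I\nabla_J=s_{jk}\nabla_j\nabla_k$, so the right side of (\ref{levi}) equals $\frac\pi4\|\Xi_s\|^2$. By (\ref{laptrace}) and (\ref{sumXi}),
\begin{equation}
\Delta\ln\Phi=\pi\sum_s\|\Xi_s\|^2=\frac h2\,\hf .
\end{equation}
This proves (\ref{main}) in the sense of distributions.

The pointwise statement needs a further argument. For $h\ge4$ the period matrices form a set of measure zero, and all their theta divisors are singular. In appendix~\ref{appB} we prove that the right side of (\ref{levi}) is finite and locally H\"older continuous on the set of indecomposable $\Omega$. By polarization, the same is true of all the mixed derivatives of $\ln\Phi$, and hence of its Euclidean Laplacian. Since $\ln\Phi$ is continuous, the regularity theory of the Poisson equation shows that it is of class $C^2$ on this set. Both sides of (\ref{levi}) and (\ref{main}) are then continuous, so they agree at every point. This completes the proof of part (b).

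In combination with (\ref{tensor}), we have obtained more than the trace. At a period matrix, the whole complex Hessian of $\ln\Phi$ on $\cS_h$ is a constant multiple of Kawazumi's tensor.

\section{Integrating the ZK invariant over moduli space}
\label{sec:int}

In terms of the modular invariant function (\ref{defH}), and using $\Delta\ln\det Y=-\frac12h(h+1)$, equation (\ref{main}) becomes
\begin{equation}\label{DH}
\Delta H=\frac h4\left(\hf-\frac{h+1}2\right).
\end{equation}
This holds on all of $\cS_h$, with no additional term supported on the decomposable locus. To prove part (c) we must show that the cusps do not contribute to the integral of $\Delta H$. Throughout, $C$ denotes positive constants that depend only on $h$.

\subsection{Convergence}

We first show that $H$ is integrable on $\cF_h$. Integrating $|F|^2$ over $a$ and then over $b$ gives $\int_{\RR^h}d^hb\,e^{-2\pi b^tYb}=\det(2Y)^{-1/2}$. Jensen's inequality then gives the known bound $H\le-\frac h4\ln2$, so that $|H|=-H$.

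For a bound in the other direction, consider the average
\begin{equation}
L(Y)=\int_{|X_{IJ}|\le1/2}dX\,\ln\Phi(X+iY).
\end{equation}
The function $\ln\Phi$ is periodic in $X$ by modular invariance of $H$. Hence $L$ is an average of translates of a continuous plurisubharmonic function, and is itself plurisubharmonic. As it does not depend on $X$, it is convex on the cone $Y>0$. It therefore lies above a supporting hyperplane at the identity matrix. Since $|Y_{IJ}|\le\tr Y$, we get
\begin{equation}
L(Y)\ge-C\,(1+\tr Y).
\end{equation}

Let $y_1,\dots,y_h$ be the diagonal entries of $Y$. On $\cF_h$ they obey the inequalities (\ref{reduction}), and $\ln\det Y$ is bounded below. It follows that $\int dX\,|H|\le Cy_h$. Integrating over the off-diagonal entries of $Y$ produces a factor of at most $\prod_Iy_I^{h-I}$, so that
\begin{equation}\label{L1}
\int_{\cF_h}d\mu_h\,|H|\le C\int_{y_I\ge\sqrt3/2}y_h\prod_{I=1}^h\frac{dy_I}{y_I^{I+1}}<\infty .
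\end{equation}
The convergence of the integral over $y_h$ requires $h\ge2$. At genus one $\hf$ vanishes and (\ref{mean}) is false.

\subsection{Regularization and calculation of the integral}

Choose a smooth function $k(\Omega,\Omega')\ge0$ which depends only on the invariant distance, vanishes when this distance exceeds $1$, and has unit integral over $\Omega'$. Let $B_R\subset\cS_h$ be the union of the modular images of the ball of radius $R$ about a fixed point. Define the cut-off
\begin{equation}
\chi_R(\Omega)=\int_{B_R}d\mu_h(\Omega')\,k(\Omega,\Omega').
\end{equation}
This function is smooth and modular invariant, and it has compact support modulo $Sp(2h,\ZZ)$. It increases with $R$ and equals $1$ on $B_{R-1}$. Moreover,
\begin{equation}
|\Delta\chi_R(\Omega)|\le\int_{\cS_h}d\mu_h(\Omega')\,|\Delta_\Omega\,k(\Omega,\Omega')|,
\end{equation}
and by homogeneity the right side is a constant independent of $\Omega$ and $R$.

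Testing (\ref{DH}) against $\chi_R$ on the quotient gives
\begin{equation}
\int_{\cF_h}d\mu_h\,H\,\Delta\chi_R=\frac h4\int_{\cF_h}d\mu_h\,\chi_R\left(\hf-\frac{h+1}2\right).
\end{equation}
As $R\to\infty$, the function $\Delta\chi_R$ stays bounded and tends to zero pointwise. By (\ref{L1}) and dominated convergence, the left side tends to zero. On the right side, monotone convergence applies because $\hf\ge0$. We conclude that $\hf$ is integrable and that (\ref{mean}) holds. This completes the proof of the theorem.

For $h=2,3$ the period matrices fill $\cF_h$ up to a set of measure zero, so part (a) allows us to replace $\hf$ by $\f$. With the volumes (\ref{vols}) we find
\begin{equation}
\int_{\cF_2}d\mu_2\,\f=\frac32\,V_2=\frac{2\pi^3}{45},\qquad\qquad
\int_{\cF_3}d\mu_3\,\f=2\,V_3=\frac{128\,\pi^6}{127575}.
\end{equation}
The first value agrees with \cite{DGPR}, where it arises as a residue at the separating node. Our derivation uses neither that calculation nor the asymptotics of $\f$, so the agreement checks our normalizations. The second value is (\ref{three}). Conventions for the volume of $\cM_3$ differ by a factor of two, but the mean value $2$ does not depend on this choice.

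\subsection{Differential relation for the Faltings invariant}

Wilms \cite[Theorem 1.1]{Wilms17} proved that the Faltings invariant satisfies $\delta=-24H+2\f-8h\ln2\pi$. Together with (\ref{DH}), this expresses both invariants through the single function $H$, for every $h\ge2$:
\begin{equation}
\f=\frac4h\,\Delta H+\frac{h+1}2,\qquad
\delta=\left(\frac8h\,\Delta-24\right)H+h+1-8h\ln2\pi .
\end{equation}
At genus three $\f$ and $\delta$ are functions on an open subset of $\cS_3$. We may then eliminate $H$ and obtain an equation with constant coefficients,
\begin{equation}
\Delta\,(2\f-\delta)=18\,(\f-2).
\end{equation}
It holds at every genus-three period matrix. This includes the hyperelliptic ones, near which $\Delta\f$ alone is unbounded \cite{Kaw22}. The term that prevents $\f$ from being an eigenfunction is cancelled by the same term in $\Delta\delta$.

\subsection{A lower bound, and the position of the Jacobians}

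The formula (\ref{defhf}) also implies that, for every $\Omega\in\cS_h$,
\begin{equation}\label{lower}
\hf(\Omega)\ge\frac{h-1}2 .
\end{equation}
We may assume $\Omega$ indecomposable. Let $\Gamma=[\tet_1:\cdots:\tet_h]$ be the Gauss map of $\Theta^\circ$, and let $\omega_{FS}$ be the Fubini-Study form in the class of a hyperplane. At a given point, rotate the coordinates $w$ unitarily so that $\tet_j=0$ for $j<h$. Then $\nabla_j\nabla_k\tet=\tet_{jk}$ for $j,k<h$. Using the affine coordinates $\tet_j/\tet_h$, we find at this point
\begin{equation}\label{gauss}
\Gamma^*\omega_{FS}\wedge\frac{\nu^{h-2}}{(h-2)!}
=\frac{d\sigma}\pi\sum_{j,k<h}\frac{|\tet_{jk}|^2}{|\nabla\tet|^2}
\le\frac{d\sigma}\pi\,\frac{|\nabla^2\tet|^2}{|\nabla\tet|^2}.
\end{equation}
By Crofton's formula, $\Gamma^*\omega_{FS}$ is the average over unit vectors $v$ of the divisors of $v_j\tet_j$ on $\Theta^\circ$. Each $v_j\tet_j$ is a holomorphic section of $\cO(\Theta)|_\Theta$. Since $\Theta$ is normal, no component of its divisor lies in the singular set. The integral of $\nu^{h-2}$ over this divisor is therefore $\Theta^h=h!$. So the left side of (\ref{gauss}) integrates to $h(h-1)$, which proves (\ref{lower}).

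For Jacobians a stronger bound is already known. Using the canonical map and its osculating flags, Wilms \cite[Theorem 1.1]{Wilms26} proved that $\f>\frac12$ for $h=2$ and $\f>h-2\ln h$ for $h\ge3$. For general Abelian varieties, however, (\ref{lower}) cannot be improved by more than $1$. Indeed, by (\ref{mean}) the non-negative function $\hf-\frac12(h-1)$ has mean exactly $1$ in every dimension. Markov's inequality gives, for $r>0$,
\begin{equation}
\frac1{V_h}\,{\rm vol}\left\{\Omega\in\cF_h:\ \hf(\Omega)\ge\frac{h-1}2+r\right\}\le\frac1r .
\end{equation}
At large genus, then, $\hf$ is close to $h/2$ on most of $\cF_h$, while on Jacobians it is at least $h-2\ln h$. By part (a), the inequality $\hf(\Omega)\le h-2\ln h$ proves that $\Omega$ is not a period matrix. When $h+1>4\ln h$, this test succeeds outside a fraction at most $2/(h+1-4\ln h)$ of $\cF_h$. Buser and Sarnak \cite{BS} obtained a separation of this kind from the length of the shortest period.

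\appendix

\section{Modular geometry and quoted results}
\label{appA}

\subsection{Laplacian and volume}

We use the normalizations of \cite{DGPR}. With $\p_{IJ}=\frac12(1+\delta_{IJ})\,\p/\p\Omega_{IJ}$ (no sum),
\begin{equation}
\Delta=4\,Y_{IK}Y_{JL}\,\pb_{KL}\,\p_{IJ},\qquad
d\mu_h=\frac1{(\det Y)^{h+1}}\bigwedge_{I\le J}i\,d\Omega_{IJ}\wedge d\bar\Omega_{IJ}.
\end{equation}
The symbol $\sum_s$ denotes a sum over a basis of the complex symmetric matrices which is orthonormal for $|s|^2=s_{jk}\bar s_{jk}$. It obeys
\begin{equation}\label{complete}
\sum_ss_{jk}\,\bar s_{lm}=\tfrac12\,(\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl}).
\end{equation}
Since $\p_tf(\Omega+tV)=V_{IJ}\p_{IJ}f$, it follows that
\begin{equation}\label{laptrace}
\Delta f(\Omega)=4\sum_s\p_t\p_{\bar t}\,f\big(\Omega+t\,Y^{1/2}sY^{1/2}\big)\Big|_{t=0}.
\end{equation}
Siegel's formula \cite{Siegel} for the volume of $\cF_h$ reads
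\begin{equation}\label{vols}
V_h=2\prod_{k=1}^h\frac{2^k}{\pi^k}\,\Gamma(k)\,\zeta(2k),\qquad
V_2=\frac{4\pi^3}{3^3\,5},\qquad V_3=\frac{2^6\pi^6}{3^6\,5^2\,7}.
\end{equation}
On $\cF_h$ one has $|X_{IJ}|\le\frac12$, and the diagonal entries $y_I$ of $Y$ satisfy \cite{Klingen}
\begin{equation}\label{reduction}
\tfrac{\sqrt3}2\le y_1\le\cdots\le y_h,\qquad
2|Y_{IJ}|\le y_I\ \ (I<J),\qquad
y_1\cdots y_h\le C\det Y .
\end{equation}

\subsection{Singularities}

We rely on the following results. For a holomorphic function $f$ on an open subset of $\CC^h$, we denote the Euclidean norm of its gradient by $|\p f|$.

\begin{itemize}
\item[(F1)] An irreducible theta divisor is normal and has rational singularities. This is due to Kempf \cite{Kempf} for Jacobians, and to Ein and Lazarsfeld \cite[Theorem 1]{EL} in general.

\item[(F2)] If the hypersurface $f=0$ has rational singularities, then the ideal generated by $f$ and the square of its Jacobian ideal has log canonical threshold greater than $1$. This is \cite[Theorem 1.1(ii)]{CKM}, which holds for holomorphic $f$. Equivalently, near each point $(|f|+|\p f|^2)^{-2c}$ is integrable for some $c>1$.

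\item[(F3)] Suppose that plurisubharmonic functions $\psi_p$ on a domain are locally uniformly bounded above, and converge almost everywhere to a plurisubharmonic function $\psi\not\equiv-\infty$. Then they converge in $L^1_{\rm loc}$ \cite[section 3.2]{Hormander}.

\item[(F4)] Let $\psi_p\to\psi$ in $L^1_{\rm loc}$, with all these functions plurisubharmonic. Suppose that $e^{-2c'\psi}$ is integrable near a compact set $B$, and let $0<c<c'$. Then $e^{-2c\psi_p}\to e^{-2c\psi}$ in $L^1$ on a neighborhood of $B$. This is due to Demailly and Koll\'ar \cite[Main Theorem 0.2]{DK}.
\end{itemize}

\section{Continuity of integrals over the theta divisor}
\label{appB}

Here we prove the H\"older continuity used in section~\ref{sec:laplace}. Continuity of such fiber integrals for algebraic maps with rational singularities is studied in \cite{Reiser}. We give a direct argument from (F1)--(F4).

Fix an indecomposable $\Omega_0$. Let $d\sigma_0$ be the Euclidean volume form, in the coordinates $z$, on the smooth part $Z_\Omega$ of the hypersurface $\tet(\cdot,\Omega)=0$ in $\CC^h$. By (\ref{leray}) we have $d\sigma/|\nabla\tet|^2=(\det Y)^{-1}d\sigma_0/|\p\tet|^2$. We lift the integral in (\ref{levi}) to $\CC^h$ by inserting a smooth compactly supported function of $(a,b)$ whose lattice translates sum to $1$. It then takes the form
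\begin{equation}
I(\Omega)=\int_{Z_\Omega}d\sigma_0\,\frac{g(z,\Omega)}{|\p\tet|^2}.
\end{equation}
Here $g$ is smooth, and for $\Omega$ near $\Omega_0$ it is supported in a fixed closed ball $B\subset\CC^h$. Let $B'$ be the concentric closed ball whose radius is larger by $1$. In this appendix, constants may depend on $\Omega_0$ and $g$, but not on $\Omega$.

\subsection{A uniform bound in the ambient space}

The functions $\psi_\Omega=\ln(|\tet|+|\p\tet|^2)$ are plurisubharmonic in $z$. By (F3) they converge to $\psi_{\Omega_0}$ in $L^1_{\rm loc}$ as $\Omega\to\Omega_0$. By (F1), (F2) and compactness, $e^{-2c'\psi_{\Omega_0}}$ is integrable near $B'$ for some $c'>1$. Choose $c$ with $1<c<c'$. By (F4) there is a small ball $U$ about $\Omega_0$ such that
\begin{equation}\label{ambient}
\int_{B'}d^{2h}z\;\big(|\tet|+|\p\tet|^2\big)^{-2c}\le C\qquad\text{for all }\Omega\in U .
\end{equation}

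\subsection{A uniform bound on the divisor}

We now deduce that, with $q=4c-2>2$,
\begin{equation}\label{ondivisor}
\int_{Z_\Omega\cap B}d\sigma_0\,|\p\tet|^{-q}\le C\qquad\text{for all }\Omega\in U .
\end{equation}
Let $M\ge1$ bound $|\p\tet|$ and the operator norm of the Hessian of $\tet$ on $B'\times U$. The set $Z_\Omega\cap B$ is covered by the $h$ subsets on which $|\p\tet/\p z_I|\ge|\p\tet|/\sqrt h$. It suffices to treat the subset with $I=1$. There we have $d\sigma_0\le h\,d^{2h-2}z'$, where $z'=(z_2,\dots,z_h)$.

Fix $z'$. About each point $P$ of this subset lying over $z'$, draw the disc $D_P$ in the $z_1$-line with radius
\begin{equation}
r_P=\frac1{2M}\left|\frac{\p\tet}{\p z_1}(P)\right|\le\frac12 .
\end{equation}
By Taylor's formula, any other zero of $\tet$ in $B$ on this line is at distance at least $4r_P$ from $P$. The discs are therefore disjoint, and they lie in $B'$.

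Put $d_P=|\p\tet(P)|$. On $D_P$ we have $|\p\tet|\le\frac32d_P$ and $|\tet|\le\frac34d_P^2$, so that $|\tet|+|\p\tet|^2\le3d_P^2$. The area of $D_P$ is at least $\pi d_P^2/(4hM^2)$. Hence
\begin{equation}
d_P^{\,2-4c}\le C\int_{D_P}d^2z_1\,\big(|\tet|+|\p\tet|^2\big)^{-2c}.
\end{equation}
Summing over $P$, integrating over $z'$ and using (\ref{ambient}) proves (\ref{ondivisor}). In particular, $I(\Omega)$ is finite and the volume of $Z_\Omega\cap B$ is uniformly bounded.

\subsection{H\"older continuity}

Let $\lambda$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0<\ep<1$, let $I_\ep$ be the integral $I$ with the factor $\lambda(|\p\tet|^2/\ep^2)$ inserted. By (\ref{ondivisor}),
\begin{equation}
|I-I_\ep|\le C\,\ep^{q-2}\qquad\text{on }U .
\end{equation}
The integrand of $I_\ep$ is supported where $|\p\tet|\ge\ep$, and there the hypersurfaces form a smooth family. A real derivative $\p_\tau$ in $\Omega$ lifts to the vector field
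\begin{equation}
\xi=\p_\tau-2\,{\rm Re}\left(\frac{\p_\tau\tet\;\overline{\tet_I}}{|\p\tet|^2}\,\frac\p{\p z_I}\right),
\end{equation}
which is tangent to the family. Thus $\p_\tau I_\ep$ is the integral of the Lie derivative of the integrand along $\xi$.

On the support, $\xi$ is $O(\ep^{-1})$ and its first derivatives are $O(\ep^{-2})$. The integrand is the restriction of an ambient form which is $O(\ep^{-2})$, with first derivatives $O(\ep^{-3})$. The volume is bounded, so $|\p_\tau I_\ep|\le C\ep^{-4}$. For $\Omega,\Omega'\in U$ we obtain
\begin{equation}
|I(\Omega)-I(\Omega')|\le C\,\big(\ep^{q-2}+\ep^{-4}\,|\Omega-\Omega'|\big).
\end{equation}
The choice $\ep=|\Omega-\Omega'|^{1/(q+2)}$ shows that $I$ is H\"older continuous on $U$, with exponent $(q-2)/(q+2)$.

\end{document}
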